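\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{Prime divisor sums and long aliquot sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s(n)=\sigma(n)-n$. We prove that almost every integer free of small prime factors has many $s$-preimages that are only slightly larger than itself. It follows that $s(n)$ is prime for at least $x/(\log x)^{3/2+o(1)}$ integers $n\le x$. It also follows that some aliquot sequence starting below $x$ decreases for at least $(\log x)^{1/4-o(1)}$ steps before reaching $1$. The classical constructions give $x/(\log x)^2$ and $\log\log x$, respectively. The main new ingredient is an expansion estimate for the affine maps $P\mapsto Ps(m)+\sigma(m)$.
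\end{abstract}

\maketitle

\section{Introduction}

Write $s(n)=\sigma(n)-n$ for the sum of the proper divisors of $n$, and $s_k$ for the $k$th iterate of $s$. A central problem about this function is to compare the size of a set $\cA$ with that of $s^{-1}(\cA)$. Erd\H os, Granville, Pomerance and Spiro \cite{egps} were led to it by the study of aliquot sequences $n,s(n),s_2(n),\dots$, and they conjectured that $s^{-1}(\cA)$ has density zero whenever $\cA$ does. This is known for sets with at most $x^{1/2+o(1)}$ elements up to $x$ \cite{ppt} and for several structured sets; see \cite{bddpt} for a recent account.

When $\cA$ consists of the sums of two squares, Troupe \cite{tro} proved that the counting functions of $\cA$ and $s^{-1}(\cA)$ have the same order of magnitude. One expects the same for the primes, and Pollack \cite{pol} proved the upper bound $O(x/\log x)$. Both arguments write $n=mP$, with $P$ a large prime, and sieve the linear form
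\begin{equation}\label{linear}
s(mP)=Ps(m)+\sigma(m).
\end{equation}
Troupe's lower bound is possible because the sieve involved has dimension $1/2$. For the primes, each $m$ presents a problem of twin prime type, and the parity obstruction rules out a lower bound by sieving alone. The circle method gives $\gg x/(\log x)^2$ integers $n=pq\le x$ with $s(n)$ prime, and we know of no result improving the exponent $2$. For arbitrary sets there is no lower bound at all, since a positive proportion of the even numbers have no preimage \cite{erd73}.

We prove a lower bound that applies to \emph{every} reasonably dense set of integers without small prime factors. Call an integer \emph{$z$-rough} if it has no prime factor $p\le z$.

\begin{theorem}\label{main}
Let $x$ be large, let $L=\log\log x$, and suppose that
\begin{equation}\label{zrange}
L^{12}\le \log z\le (\log x)^{1/4}/L^{12}.
\end{equation}
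For all but $O(xz^{-1/L^9})$ of the $z$-rough integers $a\in(x,2x]$, the number of $z$-rough $n\in(zx/2,5zx)$ with $s(n)=a$ is
\[
\gg \frac{z}{(\log x)^{1/2}(\log z)^4}.
\]
The implied constants are absolute.
\end{theorem}

The average number of such $n$ is $O(z)$, so the bound is sharp up to a power of $\log x$. Since $z^{1/L^9}\ge\exp(L^3)$, the exceptional set is far too small to contain the primes. The preimages are again $z$-rough, so the theorem can also be iterated.

\begin{theorem}\label{primes}
The number of $n\le x$ for which $s(n)$ is prime is
\[
\gg \frac{x}{(\log x)^{3/2}(\log\log x)^{48}}.
\]
More generally, for each fixed $k\ge1$, the number of $n\le x$ for which $s_k(n)$ is prime is $\gg_k x(\log x)^{-1-k/2}(\log\log x)^{-48k}$.
\end{theorem}

Our second application concerns the length of aliquot sequences. Lenstra constructed arbitrarily long increasing runs (see \cite{erd76}), and arbitrarily long decreasing runs come from almost-all results on Goldbach's problem (cf.\ \cite[\S5]{egps}). In both constructions each further term raises the starting value to a fixed power, so that they give $O(\log\log x)$ terms from a starting value below $x$. Te Riele \cite{ter} obtained longer increasing runs, but his construction requires a large Mersenne prime. As far as we know, the following is the first unconditional lower bound of the size of a power of $\log x$.

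\begin{theorem}\label{long}
For every large $x$ there is an $n\le x$ such that
\[
n>s(n)>s_2(n)>\dots>s_k(n)=1,\qquad\text{where}\quad k\gg\frac{(\log x)^{1/4}}{(\log\log x)^{22}}.
\]
\end{theorem}

These results do not settle the conjecture of \cite{egps}, and Theorem \ref{primes} falls short of the expected order $x/\log x$. The factor $(\log x)^{1/2}$ is lost because we can treat \eqref{linear} only for $m\le\exp(c\sqrt{\log x})$.

Here is the idea of the proof. If the least prime factor of $m$ is near $z$, then $s(m)\approx m/z$, and the progressions \eqref{linear} cover the integers about $z$ times over. Two values $a=Ps(m)+\sigma(m)$ and $a'=Ps(m')+\sigma(m')$ with the same $P$ satisfy
\[
s(m')a-s(m)a'=s(m')\sigma(m)-s(m)\sigma(m').
\]
The right side is small, so this relation defines a graph with short edges on the pairs $(n,m)$ with $s(m)\mid n$. Its degree is about $z$. By counting closed walks we show that the graph is an expander apart from some major arcs, and we treat these with Dirichlet polynomials.

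Passing from a correlation to a divisibility graph is an idea of Tao \cite{tao}. The trace method for such graphs is due to Helfgott and Radziwi\l\l\ \cite{hr}, and was developed by Pilatte \cite{pil} and, for shifted primes, in \cite{oai}. The recent preprint \cite{chowla} counts prime solutions of $p+\nu=aq$ on average over a set of multipliers $a$, with $\nu$ fixed. In our problem the shift $\sigma(m)$ varies with the multiplier $s(m)$, and that variation is the source of the expansion. We use no theorem from these papers. Our treatment of the major arcs follows the strategy of Matom\"aki and Radziwi\l\l\ \cite{mr}, and our model for the primes is that of Tao and Ter\"av\"ainen \cite{tt}. Lemma \ref{family} adapts arguments of Luca and Pomerance \cite{lp}.

Section 2 collects the facts about primes that we need. In Section 3 we choose the integers $m$. Section 4 contains the expansion estimate, which is used in Section 5 to replace the primes by their model. Theorem \ref{main} is proved in Section 6, and the two applications in Section 7.

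\bigskip

\noindent\textbf{Notation.} The letter $p$ denotes a prime. The functions $\omega$ and $\Omega$ count prime factors without and with multiplicity, and $\tau$ is the divisor function. We put $\vartheta(n)=\log n$ if $n$ is prime and $\vartheta(n)=0$ otherwise. Functions on $\Z$ are taken to vanish at non-integers. We write $e(\theta)=e^{2\pi i\theta}$, and $\widehat f(\theta)=\sum_nf(n)e(n\theta)$ for a function on $\Z$; for a function on $\mathbb R$ the hat denotes the usual Fourier transform. The symbol $\|\cdot\|$ denotes distance to the nearest integer, the $\ell^2$ norm, or the operator norm, according to context. The letters $c$ and $C$ denote positive absolute constants which may change between occurrences. We use Siegel's theorem, so ``$x$ large'' is ineffective.

\section{Preliminaries}

In Sections 2--6 we assume \eqref{zrange} and put
\[
K=L^2,\qquad E=z^{1/L^8},\qquad R=z^{1/L^3},\qquad T=\exp((\log x)^{1/4}),\qquad T_1=T^{1/L}.
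\]
We will constantly use the relations
\[
\exp(O(L^3))=E^{o(1)},\qquad R=E^{L^5},\qquad z=R^{L^3},\qquad z=T_1^{o(1)}.
\]
We also put $\lambda=10^{-4}(\log x)^{1/2}$. The first lemma is the prime number theorem for characters, combined with the theorems of Landau--Page and Siegel \cite[Chapter 5]{ik}.

\begin{lemma}\label{pnt}
There is at most one exceptional primitive character $\chi_1$, which is real, has conductor $v_1\le T$, and has an associated real zero $\beta_1\in[1-c/\log T,1)$, such that the following holds. If $\chi$ has modulus at most $T$ and $e^\lambda\le y\le3x$, then
\[
\sum_{n\le y}\vartheta(n)\chi(n)=\delta_0(\chi)y-\delta_1(\chi)\frac{y^{\beta_1}}{\beta_1}+O(yT^{-c}).
\]
Here $\delta_0$ and $\delta_1$ indicate that $\chi$ is principal and that $\chi$ is induced by $\chi_1$, respectively. If $\chi_1$ exists, then $(\log v_1)/L\to\infty$ as $x\to\infty$.
\end{lemma}

We say that we are in the \emph{exceptional case} if $\chi_1$ exists and $v_1\le R$. We then let $p_1$ be the largest prime factor of $v_1$. The odd part of $v_1$ is squarefree and $16\nmid v_1$, so $\log v_1\ll p_1$. Hence $p_1/L\to\infty$.

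Let $\rho$ be the indicator function of the $R$-rough numbers, and let $V=\prod_{p\le R}(1-1/p)$. Our model for $\vartheta$ is the nonnegative function
\[
\vartheta^\sharp(n)=\begin{cases}V^{-1}\rho(n)\big(1-\chi_1(n)n^{\beta_1-1}\big)&\text{in the exceptional case,}\\ V^{-1}\rho(n)&\text{otherwise.}\end{cases}
\]

We use the fundamental lemma of the sieve \cite[Chapter 6]{fi}: in a sieve of bounded dimension by the primes up to $y$, with level $D\ge y$, the main term is the expected one with relative error $O(e^{-\log D/\log y})$. In particular, there are weights $|w_d|\le1$, supported on $d\le x^{1/10}$, such that
\begin{equation}\label{fund}
\sum_{n\le y}\Big|\rho(n)-\sum_{d\mid n}w_d\Big|\ll y\exp\big(-L(\log x)^{3/4}\big)\qquad(y\ge x^{1/2}).
\end{equation}

We also need two standard estimates. If $x^{1/4}\le N\le 3x$, $N<N'\le2N$, $|t|\le x^2$, and $\chi$ has modulus at most $R^2$, then
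\begin{align}
\sum_{N<n\le N'}\chi(n)n^{it}&\ll\frac N{1+|t|}+Nx^{-c},\label{vdc}\\
\sum_{N<n\le N'}\Lambda(n)\chi(n)n^{it}&\ll\frac N{1+|t|}+\frac NT.\label{vk}
\end{align}
For \eqref{vdc}, split into residue classes, compare with an integral if $|t|\le N^{1/2}$, and use van der Corput's method otherwise \cite[Chapter 8]{ik}. Estimate \eqref{vk} follows from the Vinogradov--Korobov zero-free region for $L(s,\chi)$ \cite[Chapter 9]{mon}; a pole or an exceptional zero contributes $O(N/(1+|t|))$.

Fix a smooth function $0\le W\le1$, supported on $[1/20,3]$ and equal to $1$ on $[1/10,2]$. For $x^{0.99}\le Y\le x$, put
\begin{equation}\label{fdef}
f(n)=\big(\vartheta(n)-\vartheta^\sharp(n)\big)W(n/Y).
\end{equation}
Then $f$ is supported on $R$-rough numbers, and $f\ll\log x$. The next lemma says that $f$ has little mass on any sparse set of multiplicative frequencies.

\begin{lemma}\label{sparse}
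Let $\chi$ have modulus at most $R$, and let $F(t)=\sum_nf(n)\chi(n)n^{it}$. If $\cT\subset[-Y,Y]$ is $1$-separated and $\#\cT\le\exp((\log x)^{3/4})$, then
\[
\sum_{t\in\cT}|F(t)|^2\ll Y^2R^{-100}.
\]
\end{lemma}

\begin{proof}
Evaluate the sums of $\rho\chi$ and $\rho\chi\chi_1$ by \eqref{fund}, and compare with Lemma \ref{pnt}. This shows that the sum of $(\vartheta-\vartheta^\sharp)\chi$ over any subinterval of $[Y/20,3Y]$ is $O(YT^{-c})$. By partial summation, the points with $|t|\le T_1$ contribute $O(Y^2T_1^3T^{-2c})$, which is acceptable. We may therefore assume that $|t|>T_1$ on $\cT$, and treat $\vartheta^\sharp$ and $\vartheta$ separately.

Replace $\rho$ by $\sum_{d\mid n}w_d$, and replace $\vartheta$ by $\Lambda$. The errors are acceptable by \eqref{fund} and the bound on $\#\cT$. Apply Vaughan's identity to $\Lambda$, with both parameters equal to $x^{0.3}$. The resulting Type I sums, and the sums arising from $\vartheta^\sharp$, have an inner variable of length $\gg x^{0.39}$. By \eqref{vdc} they are $\ll Y(\log x)^3(|t|^{-1}+x^{-c})$, so they contribute $\ll Y^2(\log x)^6/T_1$.

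Split the Type II sum dyadically and apply Mellin inversion to $W$. We are left with $O(\log x)$ expressions
\[
\int_{\mathbb R}\widetilde W(u)Y^{-iu}D_1(t+u)D_2(t+u)\,du,
\]
where $\widetilde W$ decays rapidly. Here $D_1$ and $D_2$ are Dirichlet polynomials over dyadic ranges of sizes $N_1,N_2\ge x^{1/4}$, with $N_1N_2\asymp Y$. The coefficients of $D_1$ are $\Lambda(n)\chi(n)$, and those of $D_2$ are bounded by $\tau(n)$. By duality (the Hal\'asz--Montgomery inequality) and \eqref{vdc}, we have, uniformly in $u$,
\[
\sum_{t\in\cT}|D_2(t+u)|^2\ll N_2(\log x)^3\max_{t\in\cT}\sum_{t'\in\cT}\Big|\sum_{N_2<n\le2N_2}n^{i(t-t')}\Big|\ll N_2^2(\log x)^4.
\]
If $|u|\le T_1/2$, then $D_1(t+u)\ll N_1/T_1$ by \eqref{vk}. For the remaining $u$ we use $D_1\ll N_1$ and $\int_{|u|>T_1/2}|\widetilde W|\ll1/T_1$. By Minkowski's inequality the Type II sum contributes $\ll Y^2(\log x)^6/T_1^2$.
\end{proof}

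Finally, we record a standard passage from additive to multiplicative frequencies, due to Gallagher \cite{gal} and to Saffari and Vaughan \cite{sv}.

\begin{lemma}\label{gallagher}
If $(b_n)$ is supported on $n\asymp x$ and $1\le h\le x^{1/2}$, then
\[
\int_{|\beta|\le1/h}\Big|\sum_nb_ne(n\beta)\Big|^2d\beta\ll\frac1x\int_{\mathbb R}\Big|\sum_nb_nn^{it}\Big|^2\frac{dt}{(1+h|t|/x)^2}.
\]
\end{lemma}

\begin{proof}
Let $S(y)=\sum_{n\le y}b_n$. By Gallagher's lemma the left side is $\ll h^{-2}\int|S(y+h/2)-S(y)|^2dy$. Compare both terms with $S(y+w)$ and average over $w\in[h,2h]$. This gives the bound
\[
\ll h^{-2}\sup_{0<u\ll h/x}\int|S(ye^u)-S(y)|^2dy.
\]
Now apply Plancherel's theorem in the variable $\log y$.
\end{proof}

\section{A family of cofactors}

Fix powers of two $U,Q_1,Q$ with
\begin{equation}\label{boxes}
\log U\in[\lambda,2\lambda],\qquad\log Q_1\in[30\lambda,31\lambda],\qquad\log Q\in[400\lambda,401\lambda],
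\end{equation}
and put
\[
M_0=zUQ_1,\qquad M=M_0Q,\qquad A=M/z,\qquad H=AM,\qquad Y=x/A.
\]
Then $Q_1\ge(4zU)^{10}$, $Q\ge(8M_0)^{10}$, and $\log M\le\frac1{20}(\log x)^{1/2}$.

Let $\cM^*$ be the set of integers $m=m_0q$, with $m_0=\ell uq_1$, for which the following conditions hold:
\begin{itemize}
\item[(i)] $\ell\in(z,2z]$, $q_1\in(Q_1,2Q_1]$ and $q\in(Q,2Q]$ are prime, and $u\in(U,2U]$ is squarefree and $z^2$-rough;
\item[(ii)] $(m,\sigma(m))=1$ and $\Omega(m_0\sigma(m_0))\le2K^2$;
\item[(iii)] each of $s(m_0)$ and $s(m)$ is squarefree and $z$-rough, and has at most $K$ prime factors.
\end{itemize}
Let $\cM$ be the set of $m\in\cM^*$ such that $s$ takes the value $s(m)$ at most $4^Kz$ times on $\cM^*$. We write
\[
A_m=s(m),\qquad B_m=\sigma(m),\qquad s_0=s(m_0),\qquad\sigma_0=\sigma(m_0),
\]
so that $A_m=s_0q+\sigma_0$ and $B_m=\sigma_0(q+1)$. The same quantities for a second element $m'$ carry a dash. By (i),
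\begin{equation}\label{sizes}
A<A_m<9A,\qquad B_m\asymp M,\qquad\sigma_0\asymp M_0,\qquad\frac{s_0}{\sigma_0}=\frac1{\ell+1}+O\Big(\frac{\log x}{z^2}\Big).
\end{equation}

\begin{lemma}\label{family}
We have $\#(\cM^*\setminus\cM)\ll M/2^K$. Uniformly in $d$ and $b$,
\begin{align}
\#\{m\in\cM:d\mid A_m\}&\ll4^KM/d&&(d\ge1),\label{flat}\\
\#\{m\in\cM:d\mid A_m,\ B_m\equiv b\ (\mathrm{mod}\ d)\}&\ll M/(dz)&&(d>1).\label{spread}
\end{align}
\end{lemma}

\begin{proof}
We count the pairs $m,m'\in\cM^*$ with $s_0q+\sigma_0=s_0'q'+\sigma_0'$. Fix $m_0$ and $d=(s_0,s_0')$; there are $\ll2^KM_0$ choices. The equation forces $\sigma_0'\equiv\sigma_0$, and hence $m_0'\equiv m_0\pmod d$. This leaves $\ll M_0/d$ values of $m_0'$. For each of them, $q$ is determined modulo $s_0'/d$, which leaves $\ll Qdz/M_0$ pairs $(q,q')$. So there are $\ll2^KMz$ pairs in all, and the first assertion follows. Estimate \eqref{flat} is immediate from \eqref{sizes} and the definition of $\cM$.

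Now suppose that $m$ is counted in \eqref{spread}. Then $d<9A$, and $d$ is $z$-rough and coprime to $m\sigma(m)$. We have $m_0q\equiv\sigma_0(q+1)\equiv b\pmod d$. Thus $m_0$ determines $q$ modulo $d$, and eliminating $q$ gives
\begin{equation}\label{elim}
bs_0+m_0\sigma_0\equiv0\pmod d.
\end{equation}

Suppose that $d\le M_0^3$, and let $p$ be a prime factor of $d$. For fixed $\ell u$, the left side of \eqref{elim} is a quadratic polynomial in $q_1$ whose leading coefficient $\ell u\sigma(\ell u)$ is coprime to $p$. Since $p>z$, there are $\ll Q_1/z$ values of $q_1$. Each leads to $\ll Q/d$ values of $q$, as required.

Suppose instead that $d>M_0^3$. If $m_0$ and $m_0'$ both satisfy \eqref{elim}, then $d$ divides $m_0\sigma_0s_0'-m_0'\sigma_0's_0$. This integer is $O(M_0^3/z)$, so it is zero. The fractions $m_0\sigma_0/s_0$ and $m_0'\sigma_0'/s_0'$ are reduced, by (ii). Hence $s_0=s_0'$ and $m_0(m_0+s_0)=m_0'(m_0'+s_0)$, so that $m_0=m_0'$. The count is therefore at most $Q/d+1\ll M/(dz)$.
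\end{proof}

We record two consequences. Let $\kappa(m,m')$ be the indicator of the condition $(A_m,A_{m'})=1$. By (iii) and \eqref{flat},
\begin{equation}\label{noncop}
\#\{m'\in\cM:\kappa(m,m')=0\}\ll K4^KM/z\qquad(m\in\cM).
\end{equation}
Next, let $D(a)=\#\{m\in\cM:a\equiv B_m\pmod{A_m}\}$. Then
\begin{equation}\label{moments}
\sum_{1\le a\le30x}D(a)^j\ll xz^j\qquad(j=1,2,3).
\end{equation}
Indeed, suppose that $j-1$ of the congruences define a residue class modulo $d_0$. A further congruence with $(A_m,d_0)=d$ is compatible only if $B_m$ lies in a given class modulo $d$, and it then multiplies the density by $d/A_m$. Since $\tau(d_0)\le4^K$, \eqref{spread} shows that these factors sum to $O(z+4^K)=O(z)$. All the moduli are smaller than $x$, so \eqref{moments} follows by induction.

We now show that $\cM$ is large, even after imposing the local conditions attached to a target $a$. Put $\rho_m(a)=1$ if $a-B_m$ is $R$-rough and, in the exceptional case, also $\chi_1(A_m(a-B_m))=-1$. Put $\rho_m(a)=0$ otherwise. Since $A_m$ is $z$-rough,
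\begin{equation}\label{minorant}
\vartheta^\sharp(P)\ge V^{-1}\rho_m(A_mP+B_m)\qquad(P\ge1).
\end{equation}

\begin{lemma}\label{count}
For every $R$-rough integer $a\in(x,2x]$,
\[
\sum_{m\in\cM}\rho_m(a)\gg\frac M{(\log x)(\log z)^4\log R}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{family} we may sum over $\cM^*$. We choose $\ell,u,q_1,q$ in turn. Call a subset of $(y,2y]$ \emph{negligible} if it has $O(y/(\log x)^{10})$ elements, and call a prime $p$ \emph{tame} if $\Omega(p+1)\le K$. The mean value of $(3/2)^{\Omega(n)}$ shows that, for $y\le x$, only $O(y/(\log x)^{100})$ integers $n\le y$ have $\Omega(n)>K$. We will arrange that $\omega(u)\le K$ and that every prime factor of $m_0$ is tame. This gives the second condition in (ii).

\emph{Choice of $\ell$ and $u$.} There are $\gg z/\log z$ tame primes $\ell\equiv2\pmod3$, and $\gg U/\log z$ values of $u$ that are $z^2$-rough. Those $u$ that are not squarefree, or have $\omega(u)>K$, or have a prime factor that is not tame, form a negligible set. If $u$ is squarefree and $(\ell u,\sigma(\ell u))>1$, then a prime factor of $u$ is congruent to $-1$ modulo a prime factor of $\ell u$. This happens for
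\[
\ll U\log x\,\Big(\frac1\ell+\sum_{p>z^2}\frac1{p^2}\Big)
\]
values of $u$, which is again negligible.

In the exceptional case we also require $p_1\nmid\sigma(\ell u)$. By Brun--Titchmarsh this removes a proportion $O(1/p_1)$ of the $\ell$. By the upper bound sieve, the number of $u$ removed is
\[
\ll\sum_{\substack{p\le2U\\p\equiv-1\ (\mathrm{mod}\ p_1)}}\Big(\frac U{p\log z}+1\Big)\ll\frac{UL}{p_1\log z}+\frac U{\log U}=o\Big(\frac U{\log z}\Big).
\]

\emph{Negligible conditions on $q_1$ and $q$.} Let $(n,y)$ be $(\ell u,Q_1)$ or $(m_0,Q)$, with $(n,\sigma(n))=1$. For integers $r\in(y,2y]$ consider $s(n)r+\sigma(n)$. The coefficients are coprime, and the values are at most $y^{6/5}$. Counting divisors up to $y^{3/5}$ gives $\sum_r\tau(s(n)r+\sigma(n))\ll y\log x$. So the value has more than $K$ distinct prime factors only for a negligible set of $r$. It is divisible by the square of a prime $p>z$ for $O(y/z+y^{3/5})$ values of $r$. If $r$ is prime, then $(nr,\sigma(nr))=1$ unless $(r+1,n)>1$, which happens for $O(y\log x/z)$ values of $r$. The primes that are not tame are also negligible. Hence, of the conditions defining $\cM^*$, it remains only to make $s(m_0)$ and $s(m)$ both $z$-rough.

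\emph{Choice of $q_1$.} The roughness of $s(m_0)$ excludes at most one reduced class modulo each $p\le z$. It excludes none for $p=2,3$, because $6\mid\sigma(\ell u)$. In the exceptional case we also require
\begin{equation}\label{nondeg}
p_1\nmid\sigma_0(as_0+m_0\sigma_0).
\end{equation}
This excludes at most three more classes modulo $p_1$, since $p_1\nmid\ell u\sigma(\ell u)$. The fundamental lemma and the Bombieri--Vinogradov theorem give $\gg Q_1/(\lambda\log z)$ primes $q_1$.

\emph{Choice of $q$.} We need $s_0q+\sigma_0$ to be $z$-rough and $a-\sigma_0(q+1)$ to be $R$-rough. This excludes $j_p$ reduced classes modulo $p$, where $j_2=j_3=0$, $j_p\le2$ for $p\le R$, and $j_p\le1$ for $R<p\le z$. Here we use that $a$ is $R$-rough. Outside the exceptional case, the same sieve gives
\begin{equation}\label{qcount}
\gg\frac Q\lambda\prod_{p\le z}\Big(1-\frac{j_p}{p-1}\Big)\gg\frac Q{\lambda\log z\log R}
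\end{equation}
primes $q$.

In the exceptional case we also need $\chi_1(G(q))=-1$, where
\[
G(X)=(s_0X+\sigma_0)(a-\sigma_0-\sigma_0X).
\]
By (iii) and \eqref{nondeg}, $G$ is a squarefree quadratic modulo $p_1$. None of $X$, $G(X)$ and $XG(X)$ is a constant times a square. By Weil's bound, the Legendre symbols of $b$ and $G(b)$ therefore take each of the four sign patterns for $p_1/4+O(\sqrt{p_1})$ residues $b$ modulo $p_1$. Consider the reduced classes $b$ modulo $v_1$ that are not excluded by any $p\mid v_1$. Fixing $b$ modulo $v_1/p_1$, we see that at least one fifth of them satisfy
\[
\chi_1(b)=\chi_1(G(b))=-1.
\]
Fix such a $b$, and let $d\le T_1$ be coprime to $v_1$. By Lemma \ref{pnt}, the sum of $\vartheta$ over the part of $(Q,2Q]$ in any reduced class modulo $dv_1$ lying above $b$ is
\[
\frac1{\varphi(dv_1)}\Big(Q+\int_Q^{2Q}y^{\beta_1-1}dy\Big)+O(QT^{-c}).
\]
Apply the fundamental lemma with level $T_1$, sifting by the primes $p\le z$ that do not divide $v_1$, and sum over $b$. This gives \eqref{qcount} again.

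Multiplying the numbers of choices for $\ell,u,q_1,q$ proves the lemma.
\end{proof}

\section{An expansion estimate}

For positive integers $m,m'$, let
\[
\Delta(m,m')=s(m')\sigma(m)-s(m)\sigma(m')=m\sigma(m')-m'\sigma(m).
\]
This function is antisymmetric, and it is $O(H)$ on $\cM\times\cM$.

Let $\cF$ be the set of fractions in $[0,1)$ with denominator at most $R$. Call $\theta$ \emph{major} if it lies within $E^2/H$ of $\cF+\Z$. Fix a smooth even function $\psi\ge0$, supported on $[-1,1]$, with integral $1$. Put $H_1=H/E^3$, and define real even functions on $\Z$ by
\[
\Phi(h)=\frac1{H_1}\psi\Big(\frac h{H_1}\Big)\sum_{\phi\in\cF}e(h\phi),\qquad\Psi(h)=\one_{h=0}-\Phi(h).
\]
By Poisson summation,
\begin{equation}\label{poisson}
\widehat\Phi(\theta)=\sum_{\phi\in\cF+\Z}\widehat\psi\big(H_1(\theta-\phi)\big).
\end{equation}
The points of $\cF+\Z$ are $R^{-2}$-separated. Hence $\widehat\Psi(\theta)\ll1$ for all $\theta$, and $\widehat\Psi(\theta)\ll1/E$ for major $\theta$. Also, $\sum_h|\Psi(h)|\ll R^2$.

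The purpose of this section is to prove the following estimate, in which $g$ need have no arithmetic structure.

\begin{prop}\label{expansion}
Let $g$ be a real function supported on the integers in $[1,30x]$, with $|g|\le M^2$. Then
\[
\sum_{m,m'\in\cM}\kappa(m,m')\sum_{h,n\in\Z}\Psi(h)\,g\Big(\frac n{A_m}\Big)g\Big(\frac{n+\Delta(m,m')+h}{A_{m'}}\Big)\ll\frac{zM(\|g\|^2+x)}{E^{1/7}}.
\]
\end{prop}

We first treat the translation-invariant operator obtained by ignoring the divisibility conditions. At frequency $\theta$ it involves the matrix
\[
\mathbf K_\theta=\big(\kappa(m,m')e(\theta\Delta(m,m'))\big)_{m,m'\in\cM}.
\]

\begin{lemma}\label{ideal}
For every real $\theta$ we have $|\widehat\Psi(\theta)|\,\|\mathbf K_\theta\|\ll ME^{-1/3}$.
\end{lemma}

\begin{proof}
Since $\|\mathbf K_\theta\|\ll M$, we may assume that $\theta$ is not major. By \eqref{noncop} and Schur's test, removing $\kappa$ changes the norm by $O(M/E)$. Remove it, and split the matrix into blocks according to $(m_0,m_0')$. Write $\Delta_0=\Delta(m_0,m_0')$. Then $\Delta(m_0q,m_0'q')-\Delta_0qq'$ is a function of $q$ plus a function of $q'$. So the norm of a block is at most that of $(e(\theta\Delta_0qq'))$, where $q$ and $q'$ run over all integers in $(Q,2Q]$. The square of the latter norm is
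\begin{equation}\label{block}
\ll\sum_{|h|\le Q}\min\big(Q,\|h\theta\Delta_0\|^{-1}\big).
\end{equation}

Call $(m_0,m_0')$ \emph{resonant} if $\|r\theta\Delta_0\|\le E/Q^2$ for some positive integer $r\le E$. For any other pair, Dirichlet's theorem gives a reduced fraction $b/r$ with $|\theta\Delta_0-b/r|\le r^{-2}$ and $E<r\le Q^2/E$. Then \eqref{block} is $\ll Q^2(\log x)/E$. The squared norm of a matrix is at most the sum of the squared norms of its blocks. It therefore suffices to show that there are $O(M_0^2/E)$ resonant pairs.

By \eqref{sizes} we always have $\Delta_0\ll M_0^2/z$, and $|\Delta_0|\le M_0^2/(zE)$ implies $\ell-\ell'\ll z/E$. The latter holds for $O(M_0^2/E)$ pairs. So we may suppose that some resonant pair has $|\Delta_0|>M_0^2/(zE)$. It supplies a reduced fraction $b/v$ with
\[
|\theta-b/v|\le E^2/H,\qquad v\ll EM_0^2.
\]
As $\theta$ is not major, $v>R$. Every resonant pair, with its own $r$ and $\Delta_0$, now satisfies
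\[
\|r\Delta_0b/v\|\ll E^3/Q^2=o(1/v).
\]
Thus $v\mid r\Delta_0$.

Fix $r\le E$ and put $v'=v/(v,r)>R/E$. We count the pairs with $v'\mid\Delta_0$. Write $m_0=\ell m_2$ and $w=m_0'\sigma(m_2)$, so that
\[
\Delta_0=\ell(m_2\sigma_0'-w)-w.
\]
For fixed $(m_2,m_0')$, the condition $v'\mid\Delta_0$ confines $\ell$ to at most one class modulo $v'/(v',w)$. The cases in which this modulus is at least $E^3$ account for $O(M_0^2/E^3)$ pairs.

In the remaining cases $(v,w)>R/E^4$. Since $\Omega(w)\le4L^4$ by (ii), and $R=E^{L^5}$, some prime $p>E^4$ divides both $v$ and $w$. There are at most $\log x$ primes dividing $v$. Given $p$, either $p\mid m_0'$, or $m_2$ has a prime factor congruent to $-1$ modulo $p$. This leaves $O(M_0^2(\log x)/p)$ pairs. Hence each $r$ accounts for $O(M_0^2/E^3)$ pairs in all, and summing over $r\le E$ completes the proof.
\end{proof}

We now restore the divisibility conditions. Let $k$ be the largest even integer not exceeding $(\log x)^{1/2}$. Given $m_1,\dots,m_k\in\cM$ and $h_1,\dots,h_k\in\Z$, put $m_{k+1}=m_1$, and define
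\[
t_1=0,\qquad t_{i+1}=t_i+\Delta(m_i,m_{i+1})+h_i.
\]
(From here on the subscripts on $m$ index the steps of a walk.) Let $\mathbb E_n$ denote the mean of a periodic function of $n$. The weighted density of closed walks is
\[
\cW=\sum_{\substack{m_1,\dots,m_k,\ h_1,\dots,h_k\\t_{k+1}=0}}\ \prod_{i=1}^k\kappa(m_i,m_{i+1})\Psi(h_i)\cdot\mathbb E_n\prod_{i=1}^k\one_{A_{m_i}\mid n+t_i}.
\]

\begin{lemma}\label{walks}
We have $\cW\ll(zE^{-1/7})^k$.
\end{lemma}

\begin{proof}
Since $A_m$ is squarefree, we may expand in Ramanujan sums:
\[
\one_{A_m\mid n}=\frac1{A_m}\sum_{d\mid A_m}c_d(n),\qquad c_d(n)=\prod_{p\mid d}(p\one_{p\mid n}-1).
\]
This introduces divisors $d_i\mid A_{m_i}$. The mean $\mathbb E_n\prod_ic_{d_i}(n+t_i)$ vanishes unless every prime dividing one $d_i$ divides at least two of them, and we keep only such tuples. Write $d_i=d_i'd_i''$, where $d_i'=(d_i,d_1\cdots d_{i-1})$ is the product of the primes that have occurred earlier. Given $d_1,\dots,d_{i-1}$, there are at most $(kK+1)^K=E^{o(1)}$ possibilities for $d_i'$. Given $m_i$, there are at most $2^K$ possibilities for $d_i''$. Let $J=\{i:d_i>1\}$. There are at most $2^k$ possible sets $J$, and we distinguish two cases.

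\smallskip
\emph{Case 1: $\#J\le k/4$.} Let $J'=J\cup\{1\}$ and $j=\#J'$. Fix all the $d_i$, and fix $m_i$ for $i\in J'$. We have
\[
\mathbb E_n\prod_ic_{d_i}(n+t_i)=\sum_{\xi_1+\dots+\xi_k=0}e\Big(\sum_i\xi_it_i\Big),
\]
where $\xi_i\in\mathbb Q/\Z$ has exact denominator $d_i$. Counting one prime at a time shows that there are at most $\prod_id_i'$ terms. Fix one of them, and write $\one_{t_{k+1}=0}=\int_0^1e(\theta t_{k+1})\,d\theta$. After summing over $h_i$, the step from $m_i$ to $m_{i+1}$ is given by the matrix with entries
\[
\frac{\widehat\Psi(\theta_i)\mathbf K_{\theta_i}(m,m')}{\sqrt{A_mA_{m'}}},\qquad\text{where}\quad\theta_i=\theta+\sum_{l>i}\xi_l.
\]
Its entries are $O(1/A)$, and its rows and columns have $\ell^2$ norm $O(\sqrt M/A)$. By Lemma \ref{ideal} its operator norm is $O(z\delta)$, where $\delta=E^{-1/3}$.

The variables $m_i$ with $i\notin J'$ are subject to no other condition. Summing over them therefore multiplies these matrices along each of the $j$ arcs into which $J'$ cuts the cycle. An arc with $r$ steps contributes one entry of a product of $r$ matrices. This entry is $O(1/A)$ if $r=1$, and $O((M/A^2)(Cz\delta)^{r-2})$ if $r\ge2$. In both cases it is at most $(Cz)^r\delta^{r-2}/M$. The product over the arcs is thus at most
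\[
(Cz)^k\delta^{k-2j}M^{-j}.
\]

It remains to sum $\prod_id_i'$ over the choices of $(d_i',m_i,d_i'')$ for $i\in J'$, which we make in increasing order of $i$. By \eqref{flat}, $d_i'\cdot\#\{m\in\cM:d_i'\mid A_m\}\ll4^KM$. So each index contributes at most $ME^{o(1)}$. Since $j\le k/4+1$, the total in Case 1 is at most
\[
z^k\delta^{k/2-2}E^{o(k)}\le(zE^{-1/7})^k.
\]

\smallskip
\emph{Case 2: $\#J>k/4$.} Let $J_1=\{i:d_i'>1\}$. Each $i\in J\setminus J_1$ is the first occurrence of a prime which later divides some $d_l'$, and each $d_l'$ has at most $K$ prime factors. Hence $\#J_1\ge k/(4K+4)$.

Fix $J_1$ and the $h_i$. Take absolute values, drop the condition $t_{k+1}=0$ and the factor $\kappa(m_k,m_1)$, and use $|c_d(n)|\le\prod_{p\mid d}(1+p\one_{p\mid n})$. The residues of $n$ modulo distinct primes are independent and uniform. For $i=1,\dots,k$ in turn, we sum over $d_i'$, $m_i$ and $d_i''$, and then average over $n$ modulo $d_i''$. We bound the weight of each step uniformly in all earlier choices.

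The average over $n$ modulo $d_i''$ gives $2^{\omega(d_i'')}$, whose sum over $d_i''$ is at most $3^K$. A step with $i\notin J_1$ therefore has weight $\ll3^KM/A=3^Kz$.

Now let $i\in J_1$, so that $i\ge2$. The residue of $n$ modulo $d_i'$ has already been chosen. For a given $d_i'$, the weight is at most
\begin{equation}\label{step}
\frac{3^K}A\sum_{d\mid d_i'}d\cdot\#\{m_i\in\cM:\ d_i'\mid A_{m_i},\ \kappa(m_{i-1},m_i)=1,\ d\mid n+t_i\}.
\end{equation}
Since $d_i'>z$, the term $d=1$ in the sum is $O(4^KM/z)$ by \eqref{flat}. If $d>1$, then
\[
t_i\equiv t_{i-1}+h_{i-1}-A_{m_{i-1}}B_{m_i}\pmod d,
\]
and $A_{m_{i-1}}$ is invertible modulo $d$. So $B_{m_i}$ is determined modulo $d$, and the term is $O(M/z)$ by \eqref{spread}. As $M/z=A$, the sum of \eqref{step} over all $d_i'$ is at most $E^{o(1)}$. Thus every index in $J_1$ saves a factor $z$.

Summing over $J_1$, and over the $h_i$ with their weights $|\Psi(h_i)|$, we find that the total in Case 2 is at most
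\[
(zR^2E^{o(1)})^kz^{-k/(4K+4)}.
\]
This is at most $(z/R)^k$, because $z^{1/(4K+4)}\ge R^{L/5}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expansion}]
Let $\mathcal V=\{(n,m)\in\Z\times\cM:A_m\mid n\}$. Let $\mathbf T$ be the bounded real symmetric operator on $\ell^2(\mathcal V)$ with entries
\[
\mathbf T\big((n,m),(n',m')\big)=\kappa(m,m')\Psi\big(n'-n-\Delta(m,m')\big).
\]
Put $G(n,m)=g(n/A_m)$. The sum to be estimated is $\langle G,\mathbf TG\rangle$, and $\|G\|^2\ll M\|g\|^2$. By H\"older's inequality for the spectral measure of $G$,
\begin{equation}\label{holder}
|\langle G,\mathbf TG\rangle|^k\le\|G\|^{2k-2}\|\mathbf T^{k/2}G\|^2.
\end{equation}

Each step changes $n$ by $O(H)$. Hence a row of $\mathbf T^{k/2}$ has $O(kHM)$ nonzero entries, which is fewer than $M^4$. Also, $\mathbf T^{k/2}G$ is supported on $|n|\le N$ for some integer $N\asymp Ax$. The Cauchy--Schwarz inequality in each row gives
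\[
\|\mathbf T^{k/2}G\|^2\le M^8\sum_{\substack{(n,m)\in\mathcal V\\|n|\le N}}\mathbf T^k\big((n,m),(n,m)\big).
\]
For given $m_i$ and $h_i$, the conditions $A_{m_i}\mid n+t_i$ define a residue class or the empty set. So the last sum equals
\[
(2N+1)\cW+O\big((CMR^2)^k\big).
\]
The error is $O(x^{1/10})$, since $k\log M\le\frac1{20}\log x$. By Lemma \ref{walks},
\[
\|\mathbf T^{k/2}G\|^2\ll M^9x(zE^{-1/7})^k.
\]
Insert this in \eqref{holder} and take $k$th roots, noting that $M^{9/k}\ll1$.
\end{proof}

The two requirements $k\gg\log M$ and $k\log M\ll\log x$ in this proof are what restrict the size of $m$.

\section{Replacing the primes by their model}

Let $f$ be as in \eqref{fdef}, with $Y=x/A$, and define
\[
g(a)=\sum_{m\in\cM}f\Big(\frac{a-B_m}{A_m}\Big).
\]
Then $g$ is supported on $[1,30x]$ and $g(a)\ll D(a)\log x$. In particular $|g|\le M^2$, and \eqref{moments} gives
\begin{equation}\label{trivial}
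\|g\|^2\ll xz^2(\log x)^2.
\end{equation}
In this section we improve this bound by a power of $E$.

\begin{prop}\label{meansquare}
We have $\|g\|^2\ll xz^2E^{-1/17}$.
\end{prop}

The major arcs are handled by the following lemma.

\begin{lemma}\label{major}
If $|c_m|\le1$, $b\in\Z$ and $1\le v\le R$, then
\[
\int_{|\beta|\le R^3/M}\Big|\sum_{m\in\cM}c_m\widehat f\big(A_m(b/v+\beta)\big)\Big|^2d\beta\ll\frac{M^2Y}{AR^{20}}.
\]
\end{lemma}

\begin{proof}
Let $\gamma(n)=\sum_{A_m=n}c_m$. Then $|\gamma(n)|\le4^Kz$ and $\sum_n|\gamma(n)|\ll M$. The sum over $m$ is the exponential sum, at $b/v+\beta$, of the Dirichlet convolution $\gamma*f$. This convolution is supported on $R$-rough integers $n\asymp x$. On such integers $e(bn/v)$ is a linear combination of the characters modulo $v$, with coefficients of $\ell^2$ norm $1$. By Cauchy--Schwarz and Lemma \ref{gallagher}, it suffices to prove for each such character $\chi$ that
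\begin{equation}\label{goal}
\int_{\mathbb R}\frac{|\Gamma(t)F(t)|^2}{(1+|t|/T_0)^2}\,dt\ll\frac{M^2Y^2}{R^{21}}.
\end{equation}
Here $T_0=YR^3/z$, $\Gamma(t)=\sum_n\gamma(n)\chi(n)n^{it}$, and $F$ is as in Lemma \ref{sparse}.

The mean value theorem gives $\int_{-y}^y|F|^2\ll(y+Y)Y(\log x)^2$. Since $\Gamma\ll M$, the range $|t|>Y$ contributes $\ll M^2Y^2(\log x)^2R^6/z^2$ to \eqref{goal}. The $t\in[-Y,Y]$ with $|\Gamma(t)|\le MR^{-11}$ contribute $\ll M^2Y^2(\log x)^2R^{-22}$. Both are acceptable.

Let $\cT\subset[-Y,Y]$ be a $1$-separated set on which $|\Gamma(t)|>MR^{-11}$. Let $j$ be the least integer with $A^j\ge Y$, so that $j\ll(\log x)^{1/2}$. The polynomial $\Gamma^j$ is supported on integers $n\le(9A)^j$ with $\Omega(n)\le jK$. Its coefficients are therefore at most $(4^Kz)^jj^{jK}$ in absolute value. By the discrete mean value theorem \cite[Chapter 9]{ik},
\[
\#\cT\cdot(MR^{-11})^{2j}\ll(\log x)\big(9M(4j)^K\big)^{2j}.
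\]
Hence $\#\cT\le R^{O(j)}\le\exp((\log x)^{3/4})$.

In each unit interval containing such large values of $\Gamma$, choose one at which $|F|$ is at least half its supremum over them. The chosen points split into two $1$-separated sets. By Lemma \ref{sparse}, the remaining part of \eqref{goal} is $O(M^2Y^2R^{-100})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{meansquare}]
By the definition of $g$ and Cauchy--Schwarz,
\[
\|g\|^2=\sum_Pf(P)\sum_{m\in\cM}g(A_mP+B_m)\ll Y^{1/2}(\log x)S^{1/2},
\]
where
\[
S=\sum_{m,m'\in\cM}\sum_{P\in\Z}g(A_mP+B_m)g(A_{m'}P+B_{m'}).
\]
Since $MY=xz$, it suffices to show that
\begin{equation}\label{Sgoal}
S\ll M^2Yz^2E^{-1/8}.
\end{equation}
By \eqref{noncop} and \eqref{moments}, the pairs with $\kappa(m,m')=0$ contribute
\[
\ll\frac{K4^KM}z\sum_aD(a)g(a)^2\ll\frac{K4^K(\log x)^2}z\,M^2Yz^2,
\]
which is acceptable.

If $\kappa(m,m')=1$, then the integers $n$ with $A_m\mid n$ and $A_{m'}\mid n+\Delta(m,m')$ are exactly those of the form $n=A_m(A_{m'}P+B_{m'})$. For these, $n+\Delta(m,m')=A_{m'}(A_mP+B_m)$. So the rest of $S$ is the sum in Proposition \ref{expansion} with $\Psi$ replaced by $\one_{h=0}=\Psi+\Phi$. By that proposition and \eqref{trivial}, the part containing $\Psi$ is $\ll M^2Yz^2(\log x)^2E^{-1/7}$.

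By Parseval's identity and \eqref{poisson}, the part containing $\Phi$ is
\begin{equation}\label{Phipart}
\sum_{\phi\in\cF}\int_{\mathbb R}\widehat\psi(H_1\beta)\sum_{m\in\cM}\overline{\widehat g(A_m\theta)}\,Z_m(\theta)\,d\beta,
\end{equation}
where $\theta=\phi+\beta$ and
\[
Z_m(\theta)=\sum_{m'\in\cM}\kappa(m,m')e(-\theta\Delta(m,m'))\widehat g(A_{m'}\theta).
\]
On any interval $I$ of length $1/(9A)$ we have
\begin{equation}\label{period}
\int_I|\widehat g(A_m\theta)|^2d\theta\le\|g\|^2/A\ll Yz^2(\log x)^2.
\end{equation}
If $|\beta|>R^2/H$, then $H_1|\beta|>R$. Cover this range by such intervals, and use $\widehat\psi(y)\ll|y|^{-10}$. Its contribution to \eqref{Phipart} is $\ll R^{-8}M^2Yz^2(\log x)^2$.

It remains to treat $|\beta|\le R^2/H$. Since $\widehat g(\theta)=\sum_{m''}e(B_{m''}\theta)\widehat f(A_{m''}\theta)$, the function $Z_m(\theta)$ is a sum over $m''\in\cM$ of the expressions
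\begin{equation}\label{inner}
\sum_{m'\in\cM}\kappa(m,m')e(\theta w_{m'})\widehat f(A_{m'}A_{m''}\theta),\qquad w_{m'}=A_{m'}B_{m''}-\Delta(m,m').
\end{equation}
Here $|w_{m'}|\le CH$. To remove the dependence of the coefficients on $\beta$, fix a smooth compactly supported function $\eta$ equal to $1$ on $[-C,C]$. Then
\[
e(\beta w_{m'})=\int_{\mathbb R}\widehat\eta(\xi-\beta H)e(\xi w_{m'}/H)\,d\xi,\qquad\int_{\mathbb R}\sup_{|\beta|\le R^2/H}|\widehat\eta(\xi-\beta H)|\,d\xi\ll R^2.
\]
For each $\xi$, apply Lemma \ref{major} with $b/v=A_{m''}\phi$, in the variable $A_{m''}\beta$. This variable is at most $9R^2/M$ in absolute value. By Minkowski's inequality, the $L^2$ norm of \eqref{inner} on $|\beta|\le R^2/H$ is
\[
\ll R^2\Big(\frac{M^2Y}{A^2R^{20}}\Big)^{1/2}=\frac{zY^{1/2}}{R^8}.
\]
Now apply Cauchy--Schwarz and \eqref{period}, and sum over $m$, $m''$ and $\phi$. This range contributes $\ll R^{-6}M^2Yz^2\log x$ to \eqref{Phipart}, and \eqref{Sgoal} follows.
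\end{proof}

\section{Proof of Theorem \ref{main}}

We continue with fixed $U,Q_1,Q$. Let $I_m(a)$ be the indicator of $a\equiv B_m\pmod{A_m}$, and put
\[
\nu(a)=\sum_{m\in\cM}\rho_m(a)I_m(a),\qquad\overline\nu(a)=\sum_{m\in\cM}\frac{\rho_m(a)}{A_m}.
\]
We claim that
\begin{equation}\label{variance}
\sum_{x<a\le2x}\big(\nu(a)-\overline\nu(a)\big)^2\ll8^Kxz.
\end{equation}
The left side is the sum over $m,m'\in\cM$ of
\begin{equation}\label{cov}
\sum_{x<a\le2x}\rho_m(a)\rho_{m'}(a)\Big(I_m(a)-\frac1{A_m}\Big)\Big(I_{m'}(a)-\frac1{A_{m'}}\Big).
\end{equation}

The condition $\rho_m(a)\rho_{m'}(a)=1$ removes one class modulo $2$ and at most two classes modulo each odd $p\le R$. In the exceptional case it also restricts $a$ modulo $v_1$. Apply the fundamental lemma with level $x^{1/10}$, in each admissible class modulo $v_1$ if necessary. For any $z$-rough $d\le M^2$, the sum of $\rho_m\rho_{m'}$ over the part of $(x,2x]$ in a class modulo $d$ is
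\[
\frac xd\big(\varpi(m,m')+O(1/z)\big),
\]
where $\varpi(m,m')$ depends neither on $d$ nor on the class. If $\kappa(m,m')=1$, the four main terms in \eqref{cov} therefore cancel, leaving $O(x/(A^2z))$. These pairs contribute $O(xz)$.

If $(A_m,A_{m'})=d>1$, then \eqref{cov} is
\[
\ll\frac x{A^2}\big(1+d\,\one_{d\mid B_m-B_{m'}}\big).
\]
By \eqref{noncop} and \eqref{spread}, these pairs contribute $\ll xz(K4^K+2^K)$. This proves \eqref{variance}.

By Proposition \ref{meansquare} and \eqref{variance}, all but $O(xE^{-1/30})$ integers $a\in(x,2x]$ satisfy
\[
|g(a)|\le zE^{-1/100}\qquad\text{and}\qquad|\nu(a)-\overline\nu(a)|\le z/E.
\]
Let $a$ be such an integer, and suppose that it is $z$-rough. For every $m\in\cM$ we have $(a-B_m)/A_m\in[Y/10,2Y]$, where the weight in \eqref{fdef} equals $1$. By \eqref{minorant}, Lemma \ref{count} and Mertens's theorem,
\[
\sum_{m\in\cM}\vartheta\Big(\frac{a-B_m}{A_m}\Big)\ge g(a)+V^{-1}\nu(a)\gg\frac z{(\log x)(\log z)^4}.
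\]
Thus $P=(a-B_m)/A_m$ is prime for $\gg z(\log x)^{-2}(\log z)^{-4}$ values of $m\in\cM$. For each of them $P>m$, so $n=mP$ is $z$-rough and $s(n)=a$ by \eqref{linear}. Moreover, $n=(1+o(1))\ell a$ lies in $(zx/2,5zx)$.

Finally, let $(U,Q_1,Q)$ run over the $\asymp(\log x)^{3/2}$ triples allowed by \eqref{boxes}. The integer $n$ determines $\ell$ as its least prime factor and $q_1,q,P$ as its three largest. It therefore determines $m$ and the triple, and the integers $n$ obtained are distinct. The union of the exceptional sets has size
\[
\ll x(\log x)^{3/2}E^{-1/30}\ll xE^{-1/L}=xz^{-1/L^9}.
\]
Every other $z$-rough $a\in(x,2x]$ has $\gg z(\log x)^{-1/2}(\log z)^{-4}$ preimages of the required kind. \qed

\section{Proofs of Theorems \ref{primes} and \ref{long}}

Both proofs iterate the following step. Suppose that $z$ satisfies \eqref{zrange} with $X$ in place of $x$. Let $\cA\subset(X,2X]$ be a set of $\delta X$ integers, all $z$-rough, where
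\begin{equation}\label{threshold}
\delta\ge Cz^{-1/(\log\log X)^9}
\end{equation}
for a sufficiently large $C$. Then the conclusion of Theorem \ref{main} holds for at least half of $\cA$. The preimages lie in four dyadic intervals. So there are $X'\in[zX/2,4zX]$ and a set $\cA'\subset(X',2X']$ of $z$-rough integers such that
\begin{equation}\label{iterate}
s(\cA')\subset\cA,\qquad\frac{\#\cA'}{X'}\ge\frac{c\,\delta}{(\log X)^{1/2}(\log z)^4}.
\end{equation}
Start with the set $\cA_0$ of primes in $(X_0,2X_0]$. For as long as \eqref{threshold} holds, we obtain sets $\cA_j\subset(X_j,2X_j]$ with $(z/2)^jX_0\le X_j\le(4z)^jX_0$. If $n\in\cA_j$, then $n>s(n)>\dots>s_j(n)$, and $s_j(n)$ is prime.

\begin{proof}[Proof of Theorem \ref{primes}]
Let $L=\log\log x$, $z=\exp(L^{12})$ and $X_0=x/(2(4z)^k)$. This $z$ is admissible for all $X\in[X_0,x]$, and the right side of \eqref{threshold} is $O(\exp(-L^3))$. Each step reduces the density by a factor $O((\log x)^{1/2}L^{48})$, so we may take $k$ steps. Since $x\ll_kX_k\le x/2$, we have $\cA_k\subset[1,x]$ and
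\[
\#\cA_k\gg_k\frac x{(\log x)^{1+k/2}L^{48k}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
Let $L=\log\log x$ and $X_0=x^{1/2}$, and define $z$ by
\[
\log z=\frac{(\log X_0)^{1/4}}{(\log\log X_0)^{12}}.
\]
This $z$ is admissible for all $X\in[X_0,x]$. Put $J=\lfloor(\log z)/(3L^{10})\rfloor$. Then $2(4z)^JX_0\le x$. By \eqref{iterate} and induction, $\#\cA_j/X_j\ge(\log x)^{-2j-2}$ for as long as the sets are defined. For $j\le J$ this density exceeds $Cz^{-1/L^9}$, so \eqref{threshold} holds. Hence $\cA_J$ is defined and nonempty.

If $n\in\cA_J$, then $n\le x$, and its aliquot sequence decreases strictly until $s_{J+1}(n)=1$. Since $J\gg(\log x)^{1/4}/L^{22}$, the theorem follows.
\end{proof}

\end{document}
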